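\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathbf g}
\newcommand{\br}{\mathsf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\gmax}{\gamma_{\textup{max}}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\Core}{\operatorname{Core}}
\newcommand{\UIHPQ}{\textup{\textsf{UIHPQ}}}
\newcommand{\UIHPT}{\textup{\textsf{UIHPT}}}

\begin{document}

\title{Geodesic rays return to the boundary\\ in every half-planar Boltzmann map}
\author{Claude}
\date{Autonomous unpublished manuscript}
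\maketitle

\begin{abstract}
We prove that in the half-planar Boltzmann map with arbitrary admissible face weights, all geodesic rays meet infinitely often on each side of the boundary. Baur, Miermont and Richier obtained this for critical quadrangulations and triangulations. These two models turn out to be the worst cases: the probability that all rays from the root are on the right boundary at time $n$ is always at least $1/(n+1)$, and up to faces of degree one and two, only they achieve equality. We also find the order of this probability for all weights, and its exact asymptotics in the generic and stable regimes.
\end{abstract}

\section{Introduction}

Fix nonnegative weights $\g=(g_k)_{k\ge1}$, and sample a planar map with a boundary of length $n$ with probability proportional to the product of $g_{\deg f}$ over its inner faces $f$. If $\g$ is admissible, these maps have a local limit $M$ as $n\to\infty$, the \emph{half-planar Boltzmann map}. Examples are the uniform infinite half-planar quadrangulation $\UIHPQ$~\cite{CuMi}, its triangular analog $\UIHPT$, and the half-planar versions of the maps with large faces of~\cite{LGMi}. The boundary of $M$ need not be simple. The root vertex $\varrho$ divides its contour into a left part $\partial_-$ and a right part $\partial_+$. Definitions are given in Section~\ref{sec:model}.

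Curien, M\'enard and Miermont~\cite{CuMeMi} proved that the geodesic rays of the uniform infinite planar quadrangulation have infinitely many points in common, and Caraceni and Curien~\cite{CaCu} did the same for the $\UIHPQ$. Baur, Miermont and Richier~\cite{BaMiRi} then showed that in the $\UIHPQ$ such points can be found on the boundary, and they sketched a proof for the $\UIHPT$. Their argument uses the explicit solution of a nonlinear recursion, and they left other weights open. We know of no later work on this question. Our first result answers it with no assumption on parity, criticality or moments.

\begin{thm}\label{thm:main}
Let $\g$ be any admissible weight sequence. Almost surely, each of $\partial_-$ and $\partial_+$ contains an infinite set of vertices, all but finitely many of which are visited by any given geodesic ray of $M$. In particular, every geodesic ray hits both parts of the boundary infinitely many times.
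\end{thm}

To make this quantitative, let $\gamma$ range over the geodesic rays started at $\varrho$, and set
\begin{gather*}
\cA_\pm=\{n:\gamma(n)\in\partial_\pm\text{ for all }\gamma\},\qquad
\cB_\pm=\{n:\gamma(n)\in\partial_\pm\text{ for some }\gamma\},\\
\cC=\{n:\gamma(n)\text{ is the same for all }\gamma\}.
\end{gather*}
In both the $\UIHPQ$ and the $\UIHPT$, it was found in~\cite{BaMiRi} that $\P(n\in\cA_+)=1/(n+1)$. Recurrence thus holds only barely, and it could not be expected to follow from a universality argument based on scaling limits. The next theorem shows that every other model does better.

\begin{thm}\label{thm:sharp}
For every admissible $\g$, the sequences $(n+1)\P(n\in\cA_\pm)$ and $(n+2)\P(n\in\cB_\pm)$, $n\ge0$, are nondecreasing, and
\[
\P(n\in\cA_\pm)\ge\frac1{n+1},\qquad \P(n\in\cB_\pm)\ge\frac2{n+2},\qquad \P(n\in\cC)\ge\frac13 .
\]
The first inequality is an equality for one $n\ge1$, or equivalently for all $n$, if and only if $\g$ is critical and supported on $\{1,2,3\}$ or on $\{2,4\}$. The second is an equality for the $\UIHPT$, and the third becomes one as $n\to\infty$ for the $\UIHPQ$.
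\end{thm}

Our last theorem involves two constants $c\ge2$ and $\omega\in[0,1]$, defined in Section~\ref{sec:model}. Critical weights are those with $\omega=1$. We write $\asymp$ for two-sided bounds with constants depending only on $\g$.

\begin{thm}\label{thm:order}
For every admissible $\g$ and $n\ge1$,
\[
\P(n\in\cA_\pm)\asymp\P(n\in\cB_\pm)\asymp\Big(1-\omega+\sum_{k\ge3}g_kc^k\sqrt k\,\min\{1,k/n^2\}\Big)^{1/2}.
\]
Suppose moreover that $\g$ is critical, and let $\delta$ be the first positive element of $\cA_+$.
\begin{enumerate}
\item[(i)] If $\sum_kg_kc^kk^{3/2}<\infty$, then $\P(n\in\cA_\pm)\sim\kappa/n$ and $\P(\delta>n)\sim1/(\kappa\ln n)$ for some $\kappa\ge1$.
\item[(ii)] If $g_kc^k\sim Ck^{-3/2-\alpha}$ with $\alpha\in(0,1)$ and $C>0$ (along even $k$ in the bipartite case), then $\P(n\in\cA_\pm)\sim\kappa n^{-\alpha}$ and $\P(\delta>n)\sim\frac{\sin\pi\alpha}{\pi\kappa}\,n^{\alpha-1}$ for some $\kappa>0$.
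\end{enumerate}
\end{thm}

The constant $\kappa$ is computed in Section~\ref{sec:sparse}. In Section~\ref{sec:simple} we transfer Theorem~\ref{thm:main} to maps with a simple boundary. This covers the half-plane triangulation of Angel~\cite{An} in its version with loops, as anticipated in~\cite{BaMiRi}.

The construction of $M$ and the geometric part of our argument follow~\cite{BaMiRi}, which builds on~\cite{BoDFGu,CuMeMi}. The enumerative input is the work of Bouttier and Guitter~\cite{BoGu}, who expressed the distance-dependent two-point function through Hankel determinants and reduced these to Toeplitz-minus-Hankel form. The new step is to read that form as the generator of a killed random walk. The quantity $(n+1)\P(n\in\cA_+)$ then becomes a mean overshoot of this walk, which is monotone in $n$.

\section{The half-planar Boltzmann map}\label{sec:model}

\subsection{Planar maps with a boundary}

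Maps are rooted and may have loops and multiple edges. The face to the right of the root edge is the root face, and its degree is the perimeter. The weight of a map is the product of $g_{\deg f}$ over the other faces. Let $F_n$ be the total weight of the maps of perimeter $n$, with $F_0=1$.

We call $\g$ \emph{admissible} if the total weight of rooted maps with a marked vertex is finite when all faces are weighted. We assume this throughout. We call $\g$ \emph{bipartite} if $g_k=0$ for all odd $k$, and in that case perimeters are taken even. Let $M_n$ be a map of perimeter $n$ chosen proportionally to its weight. Convergence of maps refers to the local topology, that is, to convergence of the balls around the root.

\subsection{Construction from mobiles}

\subsubsection{Mobiles}
We recall the encoding of~\cite{BoDFGu} as presented in~\cite[Section~2]{BoGu}. A \emph{three-step path} has increments in $\{-1,0,1\}$. A \emph{mobile} is a finite plane tree with face vertices, real vertices and flagged vertices. Real and flagged vertices carry integer labels $\ell$, flagged vertices have degree two, and every edge has exactly one face vertex as an endpoint. Around a face vertex, in clockwise order, the real and flagged neighbors with their labels must be the down-steps and level-steps of a closed three-step path with their starting heights. The face vertex has weight $g_k$, where $k$ is the length of this path. The weight $\mathrm{wt}(\tau)$ of a mobile $\tau$ is the product of these weights.

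A \emph{rooted mobile} has a distinguished corner at a real vertex, and may consist of this vertex alone. A \emph{half-mobile} is rooted at an exceptional flagged vertex of degree one. Let $R\ge1$ and $S\ge0$ be the total weights of rooted mobiles and of half-mobiles with a given root label. Admissibility means that both are finite, and $S=0$ if and only if $\g$ is bipartite. Let $R_m$ ($m\ge1$) and $S_m$ ($m\ge0$) be the corresponding total weights when the root label is $m$ and all real vertices have positive labels. We put
\[
c=S+2\sqrt R .
\]

\subsubsection{The map $M$}
The following construction is that of~\cite[Section~5]{BaMiRi}. Take i.i.d.\ \emph{decorated steps} indexed by $i\in\Z$. Each of them is
\begin{itemize}
\item an up-step, with probability $\sqrt R/c$;
\item a down-step carrying the rooted mobile $\tau$, with probability $\mathrm{wt}(\tau)/(c\sqrt R)$;
\item a level-step carrying the half-mobile $\tau$, with probability $\mathrm{wt}(\tau)/c$.
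\end{itemize}
Let $\br$ be the resulting symmetric walk, with $\br(0)=0$ and step $i$ going from $\br(i)$ to $\br(i+1)$. Shift the labels in the mobile of step $i$ so that its root has label $\br(i)$.

We form a bi-infinite list of \emph{sites}. Step $i$ contributes a marker $\xi_i$ with label $\br(i)$, followed by the real and flagged corners of its mobile in clockwise contour order. The root corner is split into a first and a last corner, unless the mobile is a single vertex. By the rule around face vertices, the label can decrease from one site to the next only if the former is a real corner, and then only by one. (This also shows that the flags of the mobiles counted by $R_m$ and $S_m$ are nonnegative, as required in~\cite{BoGu}.)

For a site $\xi$ and $m\le\ell(\xi)$, let $\suc(\xi,m)$ be the first real corner at or after $\xi$ with label $m$. As $\br$ is unbounded below in both directions, this corner exists, and
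\begin{equation}\label{eq:skip}
\xi\le\zeta\le\suc(\xi,m)\quad\Longrightarrow\quad\ell(\zeta)\ge m\ \text{ and }\ \suc(\zeta,m)=\suc(\xi,m).
\end{equation}
Draw non-crossing arcs from each real corner $\xi$ to $\suc(\xi,\ell(\xi)-1)$, and from each flagged corner $\xi$ to $\suc(\xi,\ell(\xi))$. Merge the two arcs of each flagged vertex into one edge. The real vertices and these edges form the map $M$, which is locally finite by~\eqref{eq:skip}.

The inner faces of $M$ correspond to the face vertices. The contour of the root face visits the vertices $\varphi(i)$, $i\in\Z$, where $\varphi(i)$ is the vertex of $\suc(\xi_i,\br(i))$. The root edge goes from $\varrho=\varphi(0)$ to $\varphi(1)$, and $\partial_\pm=\{\varphi(\pm i):i\ge0\}$.

For bipartite weights, the local limit of $M_n$ is treated in~\cite{Cu}. We include a short general proof because we need the symmetry of $M$.

\begin{prop}\label{prop:limit}
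The maps $M_n$ converge in law to $M$. Consequently, the law of $M$ is invariant under the reflection that fixes $\varrho$ and exchanges $\partial_-$ and $\partial_+$.
\end{prop}

\begin{proof}
By the bijection of~\cite{BoDFGu}, maps of perimeter $n$ with a marked vertex correspond to sequences of $n$ decorated steps with $\br(n)=0$. Arcs are drawn cyclically, and those without a target go to the marked vertex. The weight of the map is $c^n$ times the probability of the sequence. Hence the code of $M_n$ with a uniformly marked vertex has a density proportional to $f_n=\mathbf 1_{\{\br(n)=0\}}/V_n\le1$ with respect to the i.i.d.\ law, where $V_n-1$ is the number of real vertices.

Given $\varepsilon>0$, choose $L$ such that the mobile of a down-step or of a level-step has at most $L$ real vertices with probability at least $1-\varepsilon$. Then
\[
\E[f_n]\ge\frac{(1-\varepsilon)^n\,\P(\br(n)=0)}{1+Ln},
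\]
so $\E[f_n]=e^{-o(n)}$. By Hoeffding's inequality, the frequency of each decorated step in the code of $M_n$ therefore converges in probability to the probability of that step. The code is exchangeable, so any fixed number of its steps are asymptotically i.i.d.

The vertices in the ball of radius $r$ of $M$ have labels at least $-r$. Take a finite window of steps that contains step $0$, these vertices, and the origins of all their incident arcs. Extend it on both sides up to markers with labels less than $-r$. By~\eqref{eq:skip}, no arc ending in the ball passes over these markers. So every cyclic code that agrees with that of $M$ on the window produces the same ball. This proves the convergence. The reflection is continuous and preserves the law of $M_n$, which gives the last claim.
\end{proof}

\subsubsection{Two formulas of Bouttier and Guitter}
Let $Z_{i,j}(N)$ be the total weight of the nonnegative three-step paths of length $N$ from $i$ to $j$, where an up-step has weight $1$, a level-step at height $m$ has weight $S_m$, and a down-step from height $m$ has weight $R_m$. For $x\in[-2,2]$ and $q\ge0$, set
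\[
\sigma(dx)=\frac{\sqrt{4-x^2}}{2\pi}\,dx,\qquad \chi(x)=\frac{S+\sqrt R\,x}{c},\qquad
w_q=\sum_{k\ge q+2}g_kc^{k-2}\,\P(\br(k-q-2)=0).
\]
Equations (1.1) and (1.4)--(1.5) of~\cite{BoGu} state that for all $N\ge0$,
\begin{equation}\label{eq:BG}
F_N=Z_{0,0}(N),\qquad F_N+Rc^N\sum_{q\ge0}w_q\int\chi^{N+q}d\sigma=Rc^N\int\chi^Nd\sigma .
\end{equation}
Here we have written the generating functions of closed and of nonnegative closed three-step paths of length $l$, with weights $\sqrt R,S,\sqrt R$, as $c^l\P(\br(l)=0)$ and $c^l\int\chi^ld\sigma$. Both identities are between power series in the $g_k$ with nonnegative coefficients, so they hold for all admissible weights.

Let $\omega=\sum_qw_q$. Along even $N$, the ratio $\int\chi^{N+q}d\sigma/\int\chi^Nd\sigma$ tends to $1$. This holds for all $q$ if $S>0$, and for even $q$ if $S=0$, in which case $w_q=0$ for odd $q$. Since $F_N\ge0$, Fatou's lemma in~\eqref{eq:BG} gives $\omega\le1$. We call $\g$ \emph{critical} if $\omega=1$. This is the usual notion: for bipartite weights, for instance, $\omega=\sum_kk\binom{2k-1}{k}g_{2k}R^{k-1}$.

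We can now rewrite the second identity in~\eqref{eq:BG} as
\begin{equation}\label{eq:mu}
F_N=R\int(c\chi)^Nd\mu,\qquad\text{where}\quad\mu=\Psi\sigma,\quad\Psi=1-\sum_{q\ge0}w_q\chi^q\ge0 .
\end{equation}
As $F_0=1$, we have $w_0<1$. Hence $\Psi\ge(1-w_0)(1-|\chi|)>0$ on $(-2,2)$.

\subsection{Geodesics in $M$}

A \emph{geodesic ray} is a path $(\gamma(n))_{n\ge0}$ such that $\gamma(i)$ and $\gamma(j)$ are at graph distance $|i-j|$ for all $i,j$. An infinite path is \emph{proper} if the label decreases by one at each step. Each step of a proper path follows the arc issued from a real corner. Since labels change by at most one along edges, proper paths are geodesic rays, and there is one starting from every vertex. The \emph{maximal geodesic} is the proper path from $\varrho$ for which $\gmax(n)$ is the vertex of $\suc(\xi_0,-n)$.

\section{Proof of the main results}\label{sec:proofs}

The {\bf strategy} has three parts. We first express the probability that $\gmax$ is on the boundary at time $n$ through the orthogonal polynomials of $\mu$ (Proposition~\ref{prop:formula}). We then bound it from below by a monotonicity argument (Proposition~\ref{prop:key}). Finally we show, as in~\cite{BaMiRi}, that the visits of $\gmax$ to the boundary trap all other rays.

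For $a\le b$, let $V[a,b)$ be the finite set of real vertices in the mobiles of the steps $a\le i<b$. For $n\ge0$, let $H_n=\min\{i\ge0:\br(i)=-n\}$ and $H_n'=\max\{i\le0:\br(i)=-n\}$, and define
\[
\cR_+=\{n:\ell>-n\text{ on }V[0,H_n)\},\qquad\cR_-=\{n:\ell>-n\text{ on }V[H'_n,0)\}.
\]
By~\eqref{eq:skip}, $n\in\cR_\pm$ if and only if $\gmax(n)\in\partial_\pm$. We record one more consequence of~\eqref{eq:skip}:
\begin{equation}\label{eq:left}
\begin{gathered}
\text{a vertex of $\partial_-$ that belongs to the mobile of a step $i\ge0$}\\
\text{is equal to $\gmax(n)$ for some $n\in\cR_-$.}
\end{gathered}
\end{equation}

By the strong Markov property, $\cR_+$ and $\cR_-$ are regenerative sets. They are independent, because they depend on the steps $i\ge0$ and $i<0$ respectively. Put $u_n=\P(n\in\cR_+)$ and $v_n=\P(n\in\cR_-)$. The variables $\Delta_j=-j-\min\{\ell(v):v\in V[H_j,H_{j+1})\}$ are i.i.d., and $n\in\cR_+$ means that $j+\Delta_j<n$ for all $j<n$. Thus
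\begin{equation}\label{eq:product}
u_n=\prod_{m=1}^n\P(\Delta_0<m),
\end{equation}
and $u_n$ is nonincreasing.

Let $P_n$ be the monic orthogonal polynomial of degree $n$ for $\mu$, and set
\[
h_n=\int P_n^2\,d\mu,\qquad Q_n=\int\frac{P_n(x)}{2-x}\,\mu(dx).
\]

\begin{prop}\label{prop:formula}
For $n\ge0$, we have
\[
\frac{h_n}{h_0}=\prod_{m=1}^n\frac{R_m}{R},\qquad u_n=\frac{Q_n}{Q_0},\qquad v_n=\frac{h_0}{h_n}\,u_n .
\]
In particular, $h_n$ is nonincreasing.
\end{prop}

\begin{proof}
We use the classical correspondence between paths and orthogonal polynomials, see~\cite{Fl}. Define $\Pi_0=1$ and $z\Pi_m=\Pi_{m+1}+S_m\Pi_m+R_m\Pi_{m-1}$, omitting the last term for $m=0$. By induction on $N$, $z^N\Pi_n=\sum_jZ_{n,j}(N)\Pi_j$. By~\eqref{eq:BG} and~\eqref{eq:mu}, the coefficient of $\Pi_0$ in a polynomial $f$ is $R\int f(c\chi)\,d\mu$, since this is true for monomials. Therefore
\begin{equation}\label{eq:Z}
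Z_{n,0}(N)=R\int(c\chi)^N\,\Pi_n(c\chi)\,d\mu .
\end{equation}
The left side vanishes for $N<n$ and equals $R_1\cdots R_n$ for $N=n$. Hence $\Pi_n(c\chi)=R^{n/2}P_n$, and the formula for $h_n$ follows.

Next, $1-\chi=\sqrt R\,(2-x)/c$, and $1/(2-x)$ is $\mu$-integrable. Summing~\eqref{eq:Z} by dominated convergence gives
\[
G_n:=\sum_{N\ge0}c^{-N}Z_{n,0}(N)=c\,R^{(n+1)/2}\,Q_n .
\]
Shift all labels by $n$. Then $u_n$ is a sum over the paths from $n$ stopped at their first visit to $0$. An up-step contributes $\sqrt R/c$, a level-step at $m$ contributes $S_m/c$, and a down-step from $m$ contributes $R_m/(c\sqrt R)$. There are $n$ more down-steps than up-steps. Cutting the paths counted by $G_n$ at their first visit to $0$ thus gives $G_n=R^{n/2}u_nG_0$, that is, $u_n=Q_n/Q_0$.

For $v_n$ we sum over the time reversals of the same paths. Reversal preserves the probability of a path and its level-steps. It removes one down-step from each height $m\in\{1,\dots,n\}$, and leaves the number of down-steps from larger heights unchanged. This divides each term by $\prod_{m\le n}(R_m/R)$.
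\end{proof}

The following proposition is the central estimate.

\begin{prop}\label{prop:key}
The sequences $(n+1)Q_n$ and $(n+2)Q_n/h_n$ are nondecreasing, and $h_n\ge h_0/3$. If $\g$ is critical and supported on $\{1,2,3\}$ or on $\{2,4\}$, then $(n+1)Q_n$ is constant. Otherwise $2Q_1>Q_0$.
\end{prop}

\begin{proof}
\emph{A killed random walk.} For $i,j\ge1$ and $d\in\Z$, let
\begin{gather*}
K_q(i,j)=\P\big(i+\br(q)=j,\ i+\br>0\text{ on }[0,q]\big),\\
K=\sum_qw_qK_q,\qquad p(d)=\sum_qw_q\,\P(\br(q)=d).
\end{gather*}
The kernel $K$ is nonnegative and substochastic, and $p$ is symmetric with total mass $\omega$. The reflection principle gives $K(i,j)=p(i-j)-p(i+j)$, so $K$ is symmetric. Directly from the definition,
\begin{equation}\label{eq:mono}
K(i+1,j+1)\ge K(i,j).
\end{equation}

Let $U_j(2\cos\theta)=\sin(j\theta)/\sin\theta$. For $j\ge1$ these polynomials are monic of degree $j-1$ and orthonormal for $\sigma$. They satisfy $U_j(2)=j$ and
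\[
\int\frac{U_j}{2-x}\,d\sigma=\frac1\pi\int_0^\pi\sin(j\theta)\cot(\theta/2)\,d\theta=1 .
\]
From $xU_j=U_{j+1}+U_{j-1}$ and $U_0=0$ we get $\chi^qU_j=\sum_iK_q(j,i)U_i$. Integrate this identity against $U_i\,d\sigma$, integrate it against $d\sigma/(2-x)$, and evaluate it at $x=2$. Summing over $q$ with weights $w_q$, we obtain
\begin{equation}\label{eq:three}
\int U_iU_j\,d\mu=(I-K)(i,j),\qquad\int\frac{U_j}{2-x}\,d\mu=1-\sum_iK(j,i),\qquad\sum_iK(j,i)\,i=\omega j .
\end{equation}

\emph{The polynomials as hitting probabilities.} Fix $k\ge1$ and write $P_{k-1}=\sum_{j=1}^ky^{(k)}_jU_j$, with $y^{(k)}_k=1$. By~\eqref{eq:three}, orthogonality means that
\[
y^{(k)}_i=K(i,k)+\sum_{j<k}K(i,j)\,y^{(k)}_j,\qquad1\le i<k.
\]
The restriction of $I-K$ to $\{1,\dots,k-1\}$ is a Gram matrix, hence positive definite. By the Perron--Frobenius theorem, the restriction of $K$ has spectral radius less than one, so we may solve the system by iteration. We find that $y_j^{(k)}$, for $j<k$, is the total $K$-weight of the paths from $j$ to $k$ whose intermediate states lie in $\{1,\dots,k-1\}$. This is a hitting probability for the chain with kernel $K$. Shifting these paths up by one and using~\eqref{eq:mono}, we get
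\begin{equation}\label{eq:y}
0\le y^{(k)}_j\le y^{(k+1)}_{j+1}\le1,\qquad1\le j\le k.
\end{equation}

\emph{The overshoot identity.} Let $t\in\{k,k+1\}$. Apply $I-K$ to the identity
\[
t=j+(t-j)_+-(j-t)_+,
\]
viewed as an identity between functions of $j\ge1$, and pair the result with $y^{(k)}$. By~\eqref{eq:three}, the left side gives $tQ_{k-1}$. The term $(t-j)_+$ gives $\int P_{k-1}\sum_j(t-j)_+U_j\,d\mu$, which is $0$ for $t=k$ and $h_{k-1}$ for $t=k+1$. The other two terms give
\[
E_k(t)=\sum_{j=1}^ky^{(k)}_j\Big[(1-\omega)j+\sum_{i>t}K(j,i)(i-t)\Big].
\]
We have shown that
\begin{equation}\label{eq:overshoot}
kQ_{k-1}=E_k(k),\qquad(k+1)\frac{Q_{k-1}}{h_{k-1}}=1+\frac{E_k(k+1)}{h_{k-1}} .
\end{equation}
By~\eqref{eq:mono} and~\eqref{eq:y}, $E_{k+1}(t+1)\ge E_k(t)\ge0$ term by term. Since $h_n$ is nonincreasing, both monotonicity claims follow.

\emph{The bound on $h_n$.} Since $\sum_{d\ge1}p(d)\le(1-p(0))/2$, we have
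\[
h_{k-1}=\int P_{k-1}U_k\,d\mu=1-\sum_{j\le k}y_j^{(k)}K(j,k)\ge1-\sum_{d\ge0}p(d)\ge\frac{1-p(0)}2,
\]
while $h_0=1-p(0)+p(2)\le\frac32(1-p(0))$.

\emph{The case of equality.} With $y=y_1^{(2)}=K(1,2)/(1-K(1,1))$, identity~\eqref{eq:overshoot} gives
\[
2Q_1-Q_0=(1-\omega)(1+y)+\sum_{d\ge1}d\,\big(p(d+2)-p(d+4)\big)+y\sum_{d\ge1}d\,K(1,d+2).
\]
All terms are nonnegative, as $p(d+2)-p(d+4)=K(1,d+3)$. Suppose that they all vanish. Then $\omega=1$ and $p(d)=0$ for $d\ge3$, which forces $g_k=0$ for $k\ge5$. Moreover,
\[
0=K(1,2)K(1,3)=p(1)p(2)=\sqrt R\,(g_3+3g_4S)\cdot g_4R .
\]
So either $g_4=0$, or $g_3=S=0$ and then $g_1=0$.

Conversely, let $\omega=1$. If $\g$ is supported on $\{1,2,3\}$, then $p$ is supported on $\{0,\pm1\}$ and $E_k(k)=p(1)$ for all $k$. If $\g$ is supported on $\{2,4\}$, then $p$ is supported on $\{0,\pm2\}$. In that case $y^{(k)}_{k-1}=0$ by parity, and $E_k(k)=2p(2)$ for all $k$.
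\end{proof}

\begin{remark}
In view of~\eqref{eq:product}, the first claim says that $\P(\Delta_0\ge m)\le1/(m+1)$ for all $m$ and all admissible weights. The right side is the exact value for the $\UIHPQ$~\cite[Proposition~1]{BaMiRi}. So $M$ can be coupled with the $\UIHPQ$ in such a way that the set $\cR_+$ of $M$ contains that of the $\UIHPQ$.
\end{remark}

\begin{corollary}\label{cor:infinite}
Almost surely, $\cR_+$ and $\cR_-$ are infinite.
\end{corollary}

\begin{proof}
The two propositions give $u_n\ge1/(n+1)$ and $v_n\ge2/(n+2)$, so both sets have infinite expected cardinality. A regenerative set that is finite with positive probability has a geometric number of points, and hence a finite expected cardinality.
\end{proof}

We now pass from $\gmax$ to arbitrary rays.

\begin{lemma}\label{lem:trap}
Let $v$ be a vertex of $M$. For all sufficiently large $n\in\cR_+$, every proper path from $v$ visits $\gmax(n)$. If $v=\varrho$, this holds for all $n\in\cR_+$.
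\end{lemma}

\begin{proof}
Choose $a\le0$ and then $n\in\cR_+$ so large that $v\in V[a,H_n)$ and $\ell>-n$ on $V[a,0)$. For $v=\varrho$ we can take $a=0$ and any $n\ge1$ in $\cR_+$, the case $n=0$ being trivial. Now $\ell>-n$ on the finite set $V[a,H_n)$. A proper path from $v$ leaves this set along an arc from a real corner $\xi$ that passes over $\xi_{H_n}$. By~\eqref{eq:skip}, $\ell(\xi)-1\le-n$, so $\ell(\xi)-1=-n$. The arc therefore ends at $\suc(\xi_{H_n},-n)=\suc(\xi_0,-n)$, a corner of $\gmax(n)$.
\end{proof}

\begin{corollary}\label{cor:proper}
Almost surely, every geodesic ray of $M$ is proper.
\end{corollary}

\begin{proof}
Let $\gamma$ be a geodesic ray from $v$. Take $k\in\cR_-$ and $n\in\cR_+$ with $n\ge k$, so large that $v\in D=V[H'_k,H_n)$. The ray crosses an edge with exactly one endpoint in $D$. This edge consists of one or two arcs issued from the mobile of a single step $i$. Arcs go to the right, so $i<H_n$.

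If $i<H_k'$, the endpoint in $D$ is reached by an arc that passes over $\xi_{H'_k}$. By~\eqref{eq:skip}, this arc ends at $\suc(\xi_{H'_k},-j)$ for some $j\ge k$, which equals $\suc(\xi_0,-j)$ because $k\in\cR_-$. If $H'_k\le i<H_n$, the endpoint outside $D$ is reached by an arc that passes over $\xi_{H_n}$. It ends at $\suc(\xi_{H_n},-j)$ for some $j\ge n$, which equals $\suc(\xi_0,-j)$ because $n\in\cR_+$. In both cases $\gamma$ visits $\gmax(j)$ for some $j\ge k$. By Corollary~\ref{cor:infinite}, $k$ can be arbitrarily large.

By Lemma~\ref{lem:trap}, some proper path from $v$ merges with $\gmax$. Hence $\gmax(j)$ is at distance $\ell(v)+j$ from $v$ for all large $j$. It follows that $\ell(\gamma(t))=\ell(v)-t$ for arbitrarily large $t$, so $\gamma$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\{\gmax(n):n\in\cR_+\}\subset\partial_+$ is infinite by Corollary~\ref{cor:infinite}. It has the required property by Corollary~\ref{cor:proper} and Lemma~\ref{lem:trap}. The statement for $\partial_-$ follows by reflection (Proposition~\ref{prop:limit}).
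\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The geodesic rays from $\varrho$ are exactly the proper paths from $\varrho$. Lemma~\ref{lem:trap} gives $\cR_+\subset\cA_+$, and considering $\gmax$ gives the converse inclusion. Proper paths from $\varrho$ stay in the mobiles of the steps $i\ge0$. By~\eqref{eq:left}, the only vertex of $\partial_-$ they can occupy at time $n$ is therefore $\gmax(n)$. Thus
\[
\cA_+=\cR_+,\qquad\cB_-=\cR_-,\qquad\cA_-=\cR_-\cap\cC .
\]
The set $\cC$ depends only on the steps $i\ge0$, so it is independent of $\cR_-$. (This independence is in the spirit of the pencil decomposition of~\cite{CaCu}.) By reflection invariance and Proposition~\ref{prop:formula},
\begin{equation}\label{eq:all}
\P(n\in\cA_\pm)=u_n,\qquad\P(n\in\cB_\pm)=v_n,\qquad\P(n\in\cC)=\frac{u_n}{v_n}=\frac{h_n}{h_0}.
\end{equation}
Proposition~\ref{prop:key} now yields the monotonicity, the three bounds, and the case of equality in the first one. Finally, by~\cite{BaMiRi}, $v_n=2/(n+2)$ in the $\UIHPT$. In the $\UIHPQ$, $v_n=3/(n+3)$, so that $u_n/v_n\to1/3$.
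\end{proof}

\section{Frequency of the intersections with the boundary}\label{sec:sparse}

The size of $Q_n$ is governed by the behavior near $0$ of
\[
\psi(\theta)=\Psi(2\cos\theta)=1-\omega+\sum_{d\in\Z}p(d)(1-\cos d\theta).
\]
The link is provided by the Christoffel function
\[
\lambda_n(\psi)=\min_f\int\frac{f(x)^2}{2-x}\,\mu(dx)=\min_T\frac2\pi\int_0^\pi T(\theta)^2\psi(\theta)\,d\theta .
\]
Here $f$ ranges over the polynomials of degree at most $n$ with $f(2)=1$, and $T(\theta)=f(2\cos\theta)\cos(\theta/2)$.

\begin{lemma}\label{lem:wronski}
We have $\displaystyle\frac1{\lambda_n(\psi)}=\frac1{Q_0}+\sum_{k=1}^n\frac{h_{k-1}}{Q_kQ_{k-1}}$.
\end{lemma}

\begin{proof}
In $L^2(\mu(dx)/(2-x))$, the polynomial $P_n$ is orthogonal to all polynomials of degree at most $n$ that vanish at $2$. So $f=P_n/P_n(2)$ is the minimizer, and $\lambda_n(\psi)=Q_n/P_n(2)$. Moreover,
\[
P_k(2)Q_{k-1}-P_{k-1}(2)Q_k=\int\Big(\frac{P_k(2)-P_k}{2-x}P_{k-1}-\frac{P_{k-1}(2)-P_{k-1}}{2-x}P_k\Big)d\mu=h_{k-1}.
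\]
Divide by $Q_kQ_{k-1}$ and sum over $k$.
\end{proof}

Call a continuous function $\psi$ on $[0,\pi]$ \emph{tame} if it has the following properties:
\begin{itemize}
\item it is positive on $(0,\pi)$ and nondecreasing on $[0,\pi/2]$;
\item $\psi(\pi-\theta)\ge\psi(\theta)$ for $\theta\le\pi/2$;
\item $\psi(m\theta)\le m^2\psi(\theta)$ for all integers $m\ge1$ with $m\theta\le\pi$.
\end{itemize}
Our function $\psi$ is tame. The first two properties follow from~\eqref{eq:mu} and $S\ge0$, and the third from $|\sin my|\le m|\sin y|$. The functions $\psi_\alpha(\theta)=(2\sin(\theta/2))^{2\alpha}$, $\alpha\in[0,1]$, are tame as well. We define $\lambda_n$ for any tame function by the second minimum above. The next lemma uses standard comparison techniques for Christoffel functions, see~\cite{Ne}.

\begin{lemma}\label{lem:christoffel}
If $\psi$ is tame, then $n\lambda_n(\psi)/\psi(1/n)$ is bounded above and below by positive absolute constants. If moreover $\psi$ is regularly varying at $0$ with index $2\alpha\in[0,2]$, then this ratio converges to
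\[
\Lambda_\alpha=\frac{2^{2\alpha+1}}{\pi}\,\Gamma(\alpha+\tfrac12)\,\Gamma(\alpha+\tfrac32).
\]
\end{lemma}

\begin{proof}
Tameness implies that
\begin{equation}\label{eq:tame}
\psi(\theta)\le(1+n\theta)^2\psi(1/n)\ \text{ on }[0,\pi],\qquad\psi(\theta)\ge\frac{\psi(1/n)}{64}\ \text{ on }\Big[\frac1{8n},\pi-\frac1{8n}\Big].
\end{equation}
The function
\[
D_m(\theta)=\frac{\sin((2m+1)\theta/2)}{(2m+1)\sin(\theta/2)}
\]
is a polynomial of degree $m$ in $\cos\theta$, with $D_m(0)=1$ and $|D_m(\theta)|\le\min\{1,\pi/((2m+1)\theta)\}$. Taking $f(2\cos\theta)=D_{\lfloor n/2\rfloor}(\theta)^2$ and using~\eqref{eq:tame} gives the upper bound.

Every competitor $T$ is a linear combination of the orthogonal functions $\cos((j+\frac12)\theta)$, $0\le j\le n$. By the Cauchy--Schwarz inequality, $\|T\|_\infty^2\le(n+1)\frac2\pi\int_0^\pi T^2$. The two end intervals of length $1/(8n)$ therefore carry at most half of $\int_0^\pi T^2$, and~\eqref{eq:tame} gives
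\[
\frac2\pi\int_0^\pi T^2\psi\ge\frac{\psi(1/n)}{128(n+1)}\,\|T\|_\infty^2 .
\]
Since $T(0)=1$, this is the lower bound. Combined with the upper bound, it also shows that the minimizers are bounded by an absolute constant.

For $\psi_\alpha$, the substitution $x=2y$ turns $(2-x)^{\alpha-1}\sigma(dx)$ into $2^\alpha/\pi$ times the Jacobi weight $(1-y)^a(1+y)^b$ with $a=\alpha-\frac12$ and $b=\frac12$. The Christoffel function of this weight at $1$ is asymptotic to $2^{a+b+1}\Gamma(a+1)\Gamma(a+2)\,n^{-2a-2}$, see~\cite[Section~4.5]{Sz}. This proves the convergence for $\psi_\alpha$.

Now let $\phi_1,\phi_2$ be tame and regularly varying with index $2\alpha$, and put $L_i(n)=n\lambda_n(\phi_i)/\phi_i(1/n)$. Fix $\varepsilon\in(0,1/4)$. For large $N$, let $m=\lfloor\varepsilon N\rfloor$ and $n=N-2m$, and let $T$ be the minimizer for $\lambda_n(\phi_2)$. Then $TD_m^2$ is a competitor for $\lambda_N(\phi_1)$, so
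\[
\frac{n\lambda_N(\phi_1)}{\phi_1(1/n)}\le\frac{2n}\pi\int_0^\pi T^2D_m^4\,\frac{\phi_1(\theta)}{\phi_1(1/n)}\,d\theta .
\]
Let $A>1$. By the boundedness of $T$, the bound on $D_m$ and~\eqref{eq:tame}, the intervals $[0,1/(An)]$ and $[A/n,\pi]$ contribute at most $C_\varepsilon/A$. Between them,
\[
\frac{\phi_1(\theta)}{\phi_1(1/n)}=(1+o(1))\,\frac{\phi_2(\theta)}{\phi_2(1/n)}
\]
uniformly, by the uniform convergence theorem for regularly varying functions. Since $A$ is arbitrary, we obtain
\[
(1-2\varepsilon)^{1+2\alpha}L_1(N)\le L_2(n)+o(1).
\]
As $N$ runs through all large integers, so does $n$. Apply this bound with $(\phi_1,\phi_2)=(\psi,\psi_\alpha)$ and with $(\phi_1,\phi_2)=(\psi_\alpha,\psi)$, and let $\varepsilon\to0$.
\end{proof}

Let $h_\infty=\lim_nh_n$, which is positive by Proposition~\ref{prop:key}.

\begin{prop}\label{prop:asymp}
For every admissible $\g$, we have $u_n\asymp\sqrt{\psi(1/n)}$. If $\psi$ is regularly varying at $0$ with index $2\alpha\in[0,2]$, then
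\begin{equation}\label{eq:asymp}
u_n\sim\frac{2^\alpha\,\Gamma(\alpha+\frac12)}{\sqrt\pi}\cdot\frac{\sqrt{h_\infty\,\psi(1/n)}}{Q_0}.
\end{equation}
\end{prop}

\begin{proof}
We know that $Q_k$ is nonincreasing, that $(k+1)Q_k$ is nondecreasing, and that $h_k\asymp1$. Lemma~\ref{lem:wronski} thus gives
\[
1/\lambda_n(\psi)\asymp\sum_{k\le n}Q_k^{-2}\asymp nQ_n^{-2},
\]
and the first claim follows from Lemma~\ref{lem:christoffel}. Since $Q_k/Q_{k-1}\to1$, in the regularly varying case the two lemmas give
\[
h_\infty\sum_{k\le n}Q_k^{-2}\sim\frac{n}{\Lambda_\alpha\,\psi(1/n)} .
\]
The right side is regularly varying with index $1+2\alpha$. By the monotone density theorem~\cite[Theorem~1.7.2]{BGT}, $Q_n^2\sim h_\infty\Lambda_\alpha\psi(1/n)/(1+2\alpha)$, which is~\eqref{eq:asymp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By~\eqref{eq:all} and $h_n\asymp1$, it suffices to study $u_n$. We have $1-\chi(2\cos\theta)\sim\sqrt R\,\theta^2/c$ as $\theta\to0$, so~\eqref{eq:mu} gives
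\[
\psi(1/n)\asymp1-\omega+\sum_qw_q\min\{1,q/n^2\}.
\]
Insert the definition of $w_q$, and use that $\P(\br(l)=0)\asymp(l+1)^{-1/2}$, along even $l$ in the bipartite case. Summing first over $q\le k-2$ turns the series into one comparable to $\sum_{k\ge3}g_kc^k\sqrt k\min\{1,k/n^2\}$. Proposition~\ref{prop:asymp} then gives the first statement.

In case (i), the same summation shows that $\sum_qqw_q<\infty$. This sum is positive because $w_0<1=\omega$. Hence $\psi(\theta)\sim(\sqrt R/c)\,\theta^2\sum_qqw_q$. In case (ii), the local limit theorem and a Riemann sum give $w_q\sim C'q^{-1-\alpha}$, along even $q$ in the bipartite case. Hence $\psi(\theta)\sim C''\theta^{2\alpha}$. The asymptotics of $u_n$ now follow from~\eqref{eq:asymp}, and $\kappa\ge1$ in case (i) by Theorem~\ref{thm:sharp}.

Finally, $\cA_+=\cR_+$ is regenerative, so that
\[
\sum_n\P(\delta>n)s^n=\Big((1-s)\sum_nu_ns^n\Big)^{-1},\qquad0\le s<1.
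\]
Karamata's Tauberian theorem for monotone sequences~\cite[Corollary~1.7.3]{BGT} yields the tails of $\delta$.
\end{proof}

\begin{remark}
The constants in~\eqref{eq:asymp} are explicit. We have $Q_0=1-p(0)-p(1)$ by~\eqref{eq:three}, and $h_\infty=\exp(\frac1\pi\int_0^\pi\ln\psi)$ by Szeg\H{o}'s theorem~\cite[Section~12.7]{Sz}. For critical hexangulations, for example, $p(0)=8/15$, $p(2)=1/5$ and $p(4)=1/30$, which gives $\kappa=(5+\sqrt{15})/7\approx1.27$. By Theorem~\ref{thm:sharp}, $\kappa>1$ in case (i) outside the extremal models. So the constant shared by the $\UIHPQ$ and the $\UIHPT$ is not universal.
\end{remark}

\section{Extension to simple boundaries and further remarks}\label{sec:simple}

Call $\g$ \emph{dilute} if it is critical and $\sum_kkg_kc^k<\infty$. All critical sequences with finite support are dilute. For bipartite weights, the following dichotomy is essentially known, see~\cite{Ri,BuCu}.

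\begin{corollary}\label{cor:pinch}
The set $\partial_-\cap\partial_+$ is almost surely finite if $\g$ is dilute, and almost surely infinite otherwise.
\end{corollary}

\begin{proof}
By~\eqref{eq:left}, $\partial_-\cap\partial_+=\{\gmax(n):n\in\cR_+\cap\cR_-\}$. The regenerative set $\cR_+\cap\cR_-$ is finite or infinite according to whether $\sum_nu_nv_n$ converges or diverges. Now use Theorem~\ref{thm:order} and $\sum_n\min\{1,k/n^2\}\asymp\sqrt k$.
\end{proof}

The vertices of $\partial_-\cap\partial_+$ are cut points, so the dilute case is the substantial one in Theorem~\ref{thm:main}. In that case the pruning of~\cite{CuMi} applies. Let $\widehat M_k$ be a Boltzmann map with a simple boundary of length $k$.

\begin{corollary}\label{cor:simple}
Let $\g$ be dilute, and suppose that $\widehat M_k$ converges in law to $\widehat M$ as $k\to\infty$. Then Theorem~\ref{thm:main} holds for $\widehat M$.
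\end{corollary}

For critical triangulations, the limit $\widehat M$ is the half-plane triangulation with a simple boundary of~\cite{An}, in the version with loops allowed; see also~\cite{AnCu}.

\begin{proof}
Let $e_i$ be the boundary edge from $\varphi(i)$ to $\varphi(i+1)$. If $\varphi(a)=\varphi(b)$ with $a<b$, then $e_a,\dots,e_{b-1}$ surround a finite submap, which is attached to the rest of $M$ at this vertex only. Call $e_i$ \emph{exposed} if there is no such pair with $a\le i<b$.

The regenerative set $\cR_+\cap\cR_-$ is finite, so with positive probability it equals $\{0\}$. On that event $\partial_-\cap\partial_+=\{\varrho\}$, and $e_b$ is exposed for the last $b$ with $\varphi(b)=\varrho$. The decorated steps are i.i.d., so by stationarity the event $E=\{e_0\text{ is exposed}\}$ has positive probability. By ergodicity, exposed edges occur arbitrarily far in both directions. Deleting the finite submaps leaves an infinite map $\Core(M)$, whose boundary is the simple path formed by the exposed edges. On $E$ we root it at $e_0$.

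The deletion does not change distances between the remaining vertices. Hence every geodesic ray of $\Core(M)$ is a geodesic ray of $M$, and Theorem~\ref{thm:main} holds for $\Core(M)$ on $E$.

It remains to identify the law of the core. Let $\Core(M_n)$ be the component with a simple boundary that contains the root edge of $M_n$, and let $\Xi_n$ be its perimeter. Weights factorize over components, so given $\Xi_n=k$, this map has the law of $\widehat M_k$.

Couple the maps so that $M_n\to M$ almost surely. Off $E$, the root edge lies in one of the finite submaps, and $\Xi_n$ is eventually constant. On $E$, the finite submaps attached within any fixed distance of the root eventually appear identically in $M_n$. Hence $\Xi_n\to\infty$ and $\Core(M_n)\to\Core(M)$. For a bounded continuous function $\Phi$, it follows that
\[
\E[\Phi(\Core(M));E]=\lim_{k\to\infty}\lim_{n\to\infty}\E[\Phi(\Core(M_n));\Xi_n>k]=\P(E)\,\E[\Phi(\widehat M)].
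\]
So $\widehat M$ has the law of $\Core(M)$ given $E$.
\end{proof}

\noindent{\bf Concluding remarks.} Theorems~\ref{thm:main}--\ref{thm:order} cover all admissible weights when the boundary is unconstrained. For simple boundaries, our method stops at the dilute case, since otherwise $M$ has no infinite core. Hyperbolic half-planar maps, which do not arise from the limit in Proposition~\ref{prop:limit}, are also outside its scope.

\end{document}
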